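\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{keyAssumption}[theorem]{Key Assumption}
\numberwithin{equation}{section}

\newcommand{\exEnd}{\leavevmode\unskip\nobreak\hfill\quad$\diamondsuit$}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\gp}{\mathrm{gp}}
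\newcommand{\dimtop}{\dim_{\mathrm{top}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Cnvg}{Cnvg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ark}{ar}
\DeclareMathOperator{\Hom}{Hom}

\title{The prime spectrum of a semiring of convergent power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the prime congruences, continuous or not, on the semiring of tropical power series that converge at a prime. Friedenberg and Mincheva described the continuous ones for toric monoids and sub-semifields of the tropical numbers, and they bounded the topological dimension. In their setting we describe all prime congruences, and we compute both the topological dimension and the Krull dimension exactly. For an arbitrary commutative monoid and an arbitrary nontrivial totally ordered semifield, we describe the continuous primes, determine which primes extend from polynomials to series, and give a necessary and sufficient condition for all such extensions to be unique.
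\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context of this work}

Prime congruences on idempotent semirings were introduced by Jo\'o and Mincheva in \cite{JM18a}. Such a congruence is an equivalence class of homomorphisms to totally ordered semifields, so it behaves much like a valuation. Friedenberg and Mincheva \cite{FM22} made this the starting point for a tropical version of Huber's theory of continuous valuations \cite{Hub93}. Their basic analytic object is the completion $\Cnvg(P)$ of a monoid algebra $S[M]$ at a prime $P$. The simplest example is the tropical Tate algebra $\T\langle x\rangle$.

Their main theorem \cite[Theorem~1.3]{FM22} assumes that $S$ is a sub-semifield of the tropical semifield $\T$ and that $M=\sigma^\vee\cap\Lambda$ is a toric monoid. It says that a \emph{continuous} prime on $\Cnvg(P)$ is determined by its restriction to $S[M]$, and it identifies the restrictions that occur. They deduce in \cite[Theorem~1.8]{FM22} that the maximal length of a chain of continuous primes satisfies
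\begin{equation}\label{eq:FMbounds}
\rk\Lambda-\rk(\kappa(P)^\times/S^\times)\ \leq\ \dimtop\Cnvg(P)\ \leq\ \rk\Lambda,
\end{equation}
where $\kappa(P)$ is the residue semifield. They find the exact value when $S=\T$, when $\sigma=\{0\}$, and when $\sigma$ is full-dimensional. These results do not address discontinuous primes. In particular, they do not decide whether $\Cnvg(P)$ has finite Krull dimension.

Much more is now known about primes on polynomial semirings and their quotients. There are descriptions by flags \cite{FM23}, \cite{FM26a}, \cite{Tan26}, dimension formulas \cite{SN24}, a comparison with spectra of B\'ezout domains \cite{Mer26}, and a structure sheaf on the congruence spectrum \cite{Son26}. To our knowledge, the results of \cite{FM22} remain the strongest ones about primes on the completions.

One theme of the present paper is that a series can be replaced by finitely many of its terms. This is familiar for evaluation at the real points of a polyhedron \cite{Rab12}, and for Boolean power series modulo equality of Newton polyhedra \cite{FGH+20}, \cite{CGL20}. In those situations the value of a series is, by definition, read off from its terms. An abstract prime congruence has no reason to respect infinite sums, and we will see that for many monoids it does not.

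\subsection{Constructions and results}

Let $S$ be a totally ordered semifield other than the Boolean semifield $\B$, and let $M$ be a commutative monoid. We write $\Spec R$ for the space of all prime congruences on a semiring $R$. If $R$ is an $S$-algebra, then $\Cont_SR$ is the subspace of primes that are continuous on $S$. As in \cite{FM22}, we fix $P\in\Cont_SS[M]$ with trivial ideal-kernel; Remark~\ref{rem:kernel} reduces other $P$ to this case. The inclusion $\iota:S[M]\to\Cnvg(P)$ induces a restriction map
$$\iota^*:\Spec\Cnvg(P)\longrightarrow\Spec S[M].$$
A term $m\in S[M]$ is \emph{topologically nilpotent} if $|m|_P^k\to0$. Borrowing a word from adic geometry, we call $S$ \emph{microbial} if the powers of some nonzero element tend to $0$. Every sub-semifield $S\neq\B$ of $\T$ is microbial. Our first result removes continuity from the theorem of Friedenberg and Mincheva.

\begin{theorem}[Corollary~\ref{coro:main}]\label{thm:introMain}
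Let $S$ be microbial and let $M$ be finitely generated. Then $\iota^*$ is a homeomorphism from $\Spec\Cnvg(P)$ onto
$$\{P'\in\Spec S[M]\ :\ |m|_{P'}\leq1\text{ for every topologically nilpotent term }m\}.$$
For every prime $Q$ on $\Cnvg(P)$ we have $\Cnvg(P)/Q\cong S[M]/\iota^*Q$, and $Q$ is continuous if and only if $\iota^*Q\in\Cont_SS[M]$.
\end{theorem}

We next determine what remains true with no hypothesis on $S$ or $M$. Two notions are needed. A \emph{ladder} for a prime $P'$ on $S[M]$ is a sequence of terms that tends to $0$ at $P$ and increases at $P'$ by steps controlled by a fixed finite set (Definition~\ref{def:ladder}). The monoid $M$ \emph{has finite reductions} if it satisfies a weak form of Dickson's lemma (Definition~\ref{def:reductions}).

\begin{theorem}[Theorems~\ref{thm:cont}, \ref{thm:image} and \ref{thm:unique}]\label{thm:introGeneral}
Let $S$ and $M$ be arbitrary.
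\begin{enumerate}
\item The map $\iota^*$ is a bijection from $\Cont\Cnvg(P)$ onto the set of $P'\in\Cont_SS[M]$ for which the values $|m|_{P'}$ of the terms with $|m|_P\leq1$ are bounded.
\item A prime on $S[M]$ extends to $\Cnvg(P)$ if and only if it has no ladder.
\item Suppose that some sequence in $S^\times$ tends to $0$; otherwise $\Cnvg(P)=S[M]$. Then $\iota^*$ is injective if and only if $M$ has finite reductions and, in addition, $S$ is microbial or every element of $M$ generates a finite submonoid.
\end{enumerate}
\end{theorem}

Part (3) singles out the toric monoids among their natural generalizations. If $S\subseteq\T$ and $M=\sigma^\vee\cap\Lambda$ for an arbitrary closed convex cone $\sigma$ containing no line, then $\iota^*$ is injective exactly when $\sigma$ is rational polyhedral; see Corollary~\ref{coro:cones}.

Finally, we replace the bounds \eqref{eq:FMbounds} by an equality.

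\begin{theorem}[Corollary~\ref{coro:dimToric}]\label{thm:introDim}
Let $S\subseteq\T$, let $M=\sigma^\vee\cap\Lambda$ be toric, and let $\omega\in\Hom(\Lambda,\R)$ be the point determined by $P$. Let $r$ be the rank of the image of $\omega(\sigma^\perp\cap\Lambda)$ in $\R/\log S^\times$. Then
$$\dimtop\Cnvg(P)=\rk\Lambda-r\qquad\text{and}\qquad\dim\Cnvg(P)=\rk\Lambda-r+1.$$
\end{theorem}

More generally, for $S$ of finite dimension, Theorem~\ref{thm:dim} computes the topological dimension for every monoid and the Krull dimension for every finitely generated monoid. It also shows that the Krull dimension is infinite whenever $\iota^*$ fails to be injective.

\subsection{Organization of the paper}

Section~\ref{sect:prelim} fixes notation and collects three tools for producing primes. Section~\ref{sect:Cnvg} constructs $\Cnvg(P)$ in the generality we need. We treat continuous primes in Section~\ref{sect:Cont} and arbitrary primes in Section~\ref{sect:Spec}. The dimension formulas are proved in Section~\ref{sect:dim}. Appendix~\ref{app:monoids} identifies the completely integrally closed monoids that have finite reductions.

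\section{Preliminaries}\label{sect:prelim}

Semirings are commutative and additively idempotent, with $0\neq1$. They are ordered by declaring $a\leq b$ when $a+b=b$. A proper congruence $Q$ on a semiring $R$ is \emph{prime} if $R/Q$ is totally ordered and cancellative. Its \emph{residue semifield} $\kappa(Q)$ is the semifield of fractions of $R/Q$, and $|\cdot|_Q:R\to\kappa(Q)$ is the natural map. The \emph{ideal-kernel} of $Q$ is $\{a:|a|_Q=0\}$. We give $\Spec R$ the topology generated by the sets
$$U(f,g)=\{Q\ :\ |f|_Q\leq|g|_Q\neq0\}.$$
Any homomorphism from $R$ to a totally ordered semifield, possibly $\B$, defines a prime. In particular, a convex subgroup $C$ of $\kappa(Q)^\times$ defines a prime $Q/C\supseteq Q$ with $\kappa(Q/C)^\times=\kappa(Q)^\times/C$. We write $t^a$ for the element of $\T$ given by $a\in\R$, and put $\log t^a=a$.

A totally ordered semifield $K\neq\B$ carries the Huber topology: nonzero points are open, and the intervals $[0,\eps]$ with $\eps\in K^\times$ form a neighborhood basis at $0$. For a topological semiring $R$, the subspace $\Cont R\subseteq\Spec R$ consists of the $Q$ for which $\kappa(Q)\neq\B$ and $|\cdot|_Q$ is continuous.

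Let $S\neq\B$ be a totally ordered semifield and let $R$ be an $S$-algebra. Then $\Cont_SR$ is the set of primes $Q$ such that for each $\eps\in\kappa(Q)^\times$ there is $s\in S^\times$ with $|s|_Q<\eps$. Equivalently, $\kappa(Q)\neq\B$ and $S\to\kappa(Q)$ is continuous. A \emph{null sequence} of $S$ is a sequence in $S^\times$ tending to $0$. For $Q\in\Cont_SR$, a sequence $(s_k)$ in $S^\times$ is null if and only if $|s_k|_Q\to0$. It follows that $S$ has a null sequence if and only if $\kappa(Q)$ does, and that $S$ is microbial if and only if $\kappa(Q)$ is.

\begin{keyAssumption}
Throughout, $S\neq\B$ is a totally ordered semifield, $M$ is a commutative monoid written additively, and $P\in\Cont_SS[M]$ has trivial ideal-kernel. When $S$ is microbial we fix $\pi\in S^\times$ with $\pi^k\to0$.
\end{keyAssumption}

A \emph{term} is an element $s\chi^u$ with $s\in S^\times$ and $u\in M$. A \emph{face} of $M$ is a submonoid $F$ such that $u+v\in F$ implies $u,v\in F$. The \emph{face of} a prime $P'$ on $S[M]$ is $\{u:|\chi^u|_{P'}\neq0\}$.

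Our first tool is the usual compactness of spaces of valuations; compare \cite{Hub93} and \cite{JRT22}.

\begin{lemma}\label{lem:compact}
A family of conditions of the form $|f|_Q<|g|_Q$ is satisfied by some $Q\in\Spec R$ as soon as each finite subfamily is.
\end{lemma}
\begin{proof}
Each instance of each axiom for a prime congruence involves only finitely many pairs. So $\Spec R$ is a closed subset of the compact space $\{0,1\}^{R\times R}$. The condition $|f|_Q<|g|_Q$ says that $(f+g,f)\notin Q$, which is also closed.
\end{proof}

\begin{defi}
For $f,g\in R$ we write $f\preceq g$ if $|f|_Q\leq|g|_Q$ for all $Q\in\Spec R$.
\end{defi}

\begin{lemma}[Jo\'o--Mincheva]\label{lem:certificate}
We have $f\preceq g$ if and only if there are $n\geq0$ and $h\in R$ with $h\geq f^n$ and $fh\leq gh$.
\end{lemma}
\begin{proof}
If $h$ exists and $|f|_Q\neq0$, then $|h|_Q\neq0$ and we may cancel it. For the converse we use \cite[Theorem~3.9 and Proposition~5.2(i)]{JM18a}, in the form recalled in \cite[Section~2]{FM26b}: a pair $(x,y)$ lies in every prime if and only if $((x+y)^n+c)x=((x+y)^n+c)y$ for some $n\geq0$ and $c\in R$. Apply this to $(f+g,g)$ and take $h=(f+g)^n+c$.
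\end{proof}

\begin{lemma}\label{lem:lyingOver}
Let $\ph:R\to R'$ be a homomorphism and let $P'$ be a prime on $R$ with trivial ideal-kernel. Suppose that $\ph(a)\preceq\ph(b)$ always implies $|a|_{P'}\leq|b|_{P'}$. Then $P'$ is the pullback of a prime on $R'$.
\end{lemma}
\begin{proof}
Consider finitely many pairs with $|b_i|_{P'}<|a_i|_{P'}$. Put $a=\prod_ia_i$ and $b=\sum_ib_i\prod_{j\neq i}a_j$. Then $|b|_{P'}<|a|_{P'}$, so some prime on $R'$ has $|\ph(b)|<|\ph(a)|$. This prime has $|\ph(b_i)|<|\ph(a_i)|$ for all $i$. By Lemma~\ref{lem:compact} there is a prime $Q$ on $R'$ such that $v=|\ph(\cdot)|_Q$ satisfies $v(b)<v(a)$ whenever $|b|_{P'}<|a|_{P'}$.

In particular $v(a)\neq0$ for $a\neq0$, and $v(a)\leq v(b)$ implies $|a|_{P'}\leq|b|_{P'}$. Thus $v(a)/v(b)\mapsto|a|_{P'}/|b|_{P'}$ is a well-defined order-preserving homomorphism on a subgroup $G$ of $\kappa(Q)^\times$. Its kernel is convex in $G$, so it equals $G\cap C$, where $C$ is its convex hull in $\kappa(Q)^\times$. The prime $Q/C$ pulls back to $P'$.
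\end{proof}

\section{The semiring $\Cnvg(P)$ for an arbitrary monoid}\label{sect:Cnvg}

The semiring structure on $\Cnvg(P)$ is obtained in \cite[Section~4]{FM22} for $S\subseteq\T$ and under a cancellativity hypothesis on $M$. We first check that neither is needed.

\begin{defi}
A family of terms $(m_i)$ is \emph{null} if, for every $\eps\in\kappa(P)^\times$, only finitely many indices $i$ have $|m_i|_P\geq\eps$. We let
$$A=\Cnvg(P)$$
be the set of formal series $f=\sum_{u\in M}f_u\chi^u$ whose terms form a null family. We put $|f|_P=\max_u|f_u\chi^u|_P$ and $\supp f=\{u:f_u\neq0\}$.
\end{defi}

\begin{lemma}\label{lem:sums}
Let $(m_i)$ and $(m_j')$ be null families.
\begin{enumerate}
\item The coefficientwise supremum $\sum_im_i$ exists and lies in $A$. Each of its terms is one of the $m_i$.
\item The family $(m_im_j')$ is null, and its sum depends only on $\sum_im_i$ and $\sum_jm_j'$.
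\end{enumerate}
\end{lemma}
\begin{proof}
(1) Fix $i_0$. Since $|m_{i_0}|_P\neq0$, only finitely many $i$ have $m_i\geq m_{i_0}$. So among the $m_i$ with the same exponent as $m_{i_0}$ there is a largest one.

(2) Some $\gamma\in\kappa(P)^\times$ bounds the values of both families. If $|m_im_j'|_P\geq\eps$, then both factors have value at least $\eps/\gamma$, which leaves finitely many pairs $(i,j)$. Discarding those $m_i$ and $m_j'$ that are not terms of the respective sums does not change $\sum m_im_j'$.
\end{proof}

With coefficientwise addition and the product $(\sum m_i)(\sum m_j')=\sum m_im_j'$, the set $A$ is therefore a semiring, and $|\cdot|_P$ is a homomorphism on it. If $f_k\in A$ and $|f_k|_P\to0$, then the terms of all the $f_k$ form a null family. Hence $\sum_kf_k\in A$, and multiplication distributes over this sum.

Let $\Pow(M)$ be the semiring of subsets of $M$ under union and Minkowski sum. Then $\supp:A\to\Pow(M)$ is a homomorphism. If $F$ is a face, then so is the map $\Pow(M)\to\Pow(F)$, $X\mapsto X\cap F$.

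Following \cite[Section~5]{FM22}, we topologize $A$ by the ultrametric
$$d_P(f,g)=\max\{|(f_u+g_u)\chi^u|_P\ :\ f_u\neq g_u\},\qquad d_P(f,f)=0.$$
We have $f+e=g+e$ exactly when $e_u\geq f_u+g_u$ for all $u$ with $f_u\neq g_u$. Therefore
\begin{equation}\label{eq:metric}
d_P(f,g)<\eps\iff f+e=g+e\text{ for some }e\in A\text{ with }|e|_P<\eps.
\end{equation}
If $f+e=f'+e$ and $g+e=g'+e$, then $f+g+e=f'+g'+e$, and $fg+e'=f'g'+e'$ for $e'=e(f+g+e)$. So both operations are continuous. Since $d_P(s,0)=|s|_P$, the map $S\to A$ is continuous as well, and $A$ is a topological $S$-algebra.

The next lemma uses the Kleene star, the idempotent form of the geometric series. It is the simplest way in which completeness constrains discontinuous primes.

\begin{lemma}\label{lem:star}
If $g\in A$ and $|g|_P^k\to0$, then $g\preceq1$.
\end{lemma}
\begin{proof}
The series $h=\sum_{k\geq0}g^k$ lies in $A$ and satisfies $h\geq1$ and $gh\leq h$.
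\end{proof}

\section{Description of $\Cont(\Cnvg(P))$}\label{sect:Cont}

\begin{defi}
A prime $P'\in\Cont_SS[M]$ has \emph{property $(*)$} if there is $c\in S^\times$ such that $|m|_{P'}\leq|c|_{P'}$ for all terms $m$ with $|m|_P\leq1$.
\end{defi}

\begin{remark}
For $S\subseteq\T$, the condition used in \cite{FM22} is that $|m|_{P'}\leq c|m|_P$ for all terms, after both residue semifields have been embedded over $S$ in a common one. It clearly implies ours. Conversely, assume ours and let $m$ be a term. Choose $k\in\Z$ with $\pi<|\pi^km|_P\leq1$. Then $|m|_{P'}\leq c\pi^{-k}\leq c\pi^{-1}|m|_P$. So the two conditions agree.
\end{remark}

\begin{theorem}\label{thm:cont}
The map $\iota^*$ restricts to a bijection from $\Cont A$ onto the set of $P'\in\Cont_SS[M]$ with property $(*)$. If $Q\in\Cont A$ restricts to $P'$, then $\kappa(Q)=\kappa(P')$ and
\begin{equation}\label{eq:max}
|f|_Q=\max_u|f_u\chi^u|_{P'}.
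\end{equation}
If $S$ is microbial, this bijection is a homeomorphism. If $S$ has a null sequence, then $\Cont A=\Cont_SA$.
\end{theorem}

We begin by rephrasing continuity as boundedness.

\begin{lemma}\label{lem:bounded}
A prime $Q$ on $A$ lies in $\Cont A$ if and only if $Q\in\Cont_SA$ and there is $c\in S^\times$ such that $|f|_Q\leq|c|_Q$ whenever $|f|_P\leq1$.
\end{lemma}
\begin{proof}
Let $Q\in\Cont A$. Then $Q\in\Cont_SA$ because $S\to A$ is continuous. Continuity at $0$ gives $s\in S^\times$ such that $|f|_P\leq|s|_P$ implies $|f|_Q\leq1$, and $c=s^{-1}$ works.

For the converse, let $\eps\in\kappa(Q)^\times$ and choose $s\in S^\times$ with $|sc|_Q<\eps$. If $d_P(f,g)<|s|_P$, then \eqref{eq:metric} gives $f+e=g+e$ with $|e|_Q<\eps$. So $|f|_Q$ and $|g|_Q$ are equal or are both less than $\eps$. This proves continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $Q\in\Cont A$ and $P'=\iota^*Q$. By Lemma~\ref{lem:bounded}, $P'$ lies in $\Cont_SS[M]$ and has property $(*)$. Suppose $|f|_Q\neq0$, and choose $s$ with $|sc|_Q<|f|_Q$. Write $f=p+e$, where $p$ is a finite partial sum and $|e|_P\leq|s|_P$. Then $|e|_Q<|f|_Q$, so $|f|_Q=|p|_Q$. This proves \eqref{eq:max}, which is trivial when $|f|_Q=0$. Hence $P'$ determines $Q$.

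Now let $P'$ have property $(*)$. For a term $m$, the inequality $|m|_P\leq|s|_P$ implies $|m|_{P'}\leq|sc|_{P'}$. So in a null family $(m_i)$, only finitely many $P'$-values exceed a given element of $\kappa(P')^\times$. Thus the right side of \eqref{eq:max} defines a map $A\to\kappa(P')$. By Lemma~\ref{lem:sums} it sends $\sum m_i$ to $\max|m_i|_{P'}$, so it is a homomorphism. The resulting prime extends $P'$ and is continuous by Lemma~\ref{lem:bounded}.

Suppose $S$ is microbial, and let $Q\in U(f,g)$ be continuous. Choose $s\in S^\times$ with $|s|_Q<|g|_Q$. Write $f=p+e$ and $g=q+e'$, where $p,q$ are polynomials and $|e+e'|_P\leq|\pi^2s|_P$. By Lemma~\ref{lem:star}, every $Q'\in\Cont A$ has $|e+e'|_{Q'}\leq|\pi s|_{Q'}<|s|_{Q'}$. So inside $\Cont A$ we have
$$Q\in U(p+s,q)=U(f+s,g)\subseteq U(f,g).$$
Hence the topology of $\Cont A$ is induced by $\iota^*$.

The last claim follows the classical proof that positive functionals on a Banach lattice are bounded. Let $(s_k)$ be a null sequence and suppose that $Q\in\Cont_SA$ is not continuous. By Lemma~\ref{lem:bounded} there are $f_k$ with $|f_k|_P\leq1$ and $|f_k|_Q>|s_k|_Q^{-2}$. Then $f=\sum s_kf_k\in A$ has $|f|_Q>|s_k|_Q^{-1}$ for all $k$. This contradicts $|s_k|_Q\to0$.
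\end{proof}

\begin{remark}\label{rem:kernel}
Suppose for a moment that $P\in\Cont_SS[M]$ has face $F\neq M$. Convergence at $P$ then says nothing about coefficients outside $F$, and products of convergent series need not exist. The pseudometric $d_P$ also ignores these coefficients. So the Hausdorff completion of $S[M]$ is $\Cnvg(P|_{S[F]})$, to which all our results apply. The description of the image in Theorem~\ref{thm:cont} holds verbatim for the map from $S[M]$ to this completion. Indeed, if $|m|_P=0$, then property $(*)$, applied to all the terms $sm$, forces $|m|_{P'}=0$.
\end{remark}

\section{Description of $\Spec(\Cnvg(P))$}\label{sect:Spec}

From now on $\iota^*$ denotes the restriction map on all of $\Spec A$.

\subsection{Existence of extensions}

Lemma~\ref{lem:star} rules out any prime $P'$ at which a topologically nilpotent term $m$ has value greater than $1$. The obstruction is the sequence $1,m,m^2,\ldots$, and the following definition generalizes it.

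\begin{defi}\label{def:ladder}
A \emph{ladder} for $P'\in\Spec S[M]$ is a sequence of terms $m_0,m_1,\ldots$ with $|m_0|_{P'}\neq0$ and $|m_k|_P\to0$, for which there are a term $a$ and a polynomial $b$ such that
$$|b|_{P'}<|a|_{P'}\qquad\text{and}\qquad am_k\leq bm_{k+1}\text{ in }S[M]\text{ for all }k.$$
\end{defi}

The displayed conditions and $|m_0|_{P'}\neq0$ force the values $|m_k|_{P'}$ to increase strictly.

\begin{theorem}\label{thm:image}
A prime $P'$ on $S[M]$ is in the image of $\iota^*$ if and only if it has no ladder.
\end{theorem}
\begin{proof}
Suppose that $P'=\iota^*Q$ has a ladder. Then $h=\sum m_k$ lies in $A$, and we have $ah\leq bh$ and $|h|_Q\neq0$. So $|a|_Q\leq|b|_Q$, a contradiction.

Now suppose that $P'$ is not in the image, and let $F$ be its face. Let $A_F\subseteq A$ be the sub-semiring of series supported in $F$. Deleting the terms outside $F$ is a homomorphism $A\to A_F$. Pulling back along it would turn an extension of $P'|_{S[F]}$ to $A_F$ into an extension of $P'$ to $A$, so there is no such extension. By Lemma~\ref{lem:lyingOver} there are $a,b\in S[F]$ with $a\preceq b$ in $A_F$ and $|b|_{P'}<|a|_{P'}$. We may replace $a$ by one of its terms of largest $P'$-value.

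Lemma~\ref{lem:certificate} gives a nonzero $h\in A_F$ with $ah\leq bh$. Let $m_0$ be any term of $h$; then $|m_0|_{P'}\neq0$. If $m_k$ is a term of $h$, then $am_k\leq bh$, so $am_k\leq bm_{k+1}$ for some term $m_{k+1}$ of $h$. The values $|m_k|_{P'}$ increase strictly, so the $m_k$ are distinct terms of $h$. Hence $|m_k|_P\to0$, and we have found a ladder.
\end{proof}

\begin{coro}\label{coro:image}
\leavevmode
\begin{enumerate}
\item If $S$ is not microbial, then $\iota^*$ is surjective.
\item If $M$ is finitely generated, then $P'$ is in the image of $\iota^*$ if and only if $|m|_{P'}\leq1$ for every topologically nilpotent term $m$.
\end{enumerate}
\end{coro}
\begin{proof}
(1) In a ladder we have $b\neq0$ and $|m_k|_P\geq\gamma^k|m_0|_P$, where $\gamma=|a|_P/|b|_P$. So $\gamma^k\to0$, and $S$ is microbial.

(2) The condition is necessary by Lemma~\ref{lem:star}. Conversely, suppose that $P'$ has a ladder, so that $S$ is microbial. By Dickson's lemma there is $n$ such that every $m_k$ is divisible by one of $m_0,\ldots,m_n$. Choose $k>n$ with $|m_k|_P\leq|\pi m_j|_P$ for all $j\leq n$, and write $m_k=mm_j$ with $m$ a term and $j\leq n$. Then $|m|_P\leq|\pi|_P$ and $|m|_{P'}>1$.
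\end{proof}

\begin{example}
Finite generation cannot be dropped from (2). Let $S=\T$, and let $M\subseteq\N^2$ consist of the exponents of $1$ and of the monomials $x^iy^j$ with $i\geq1$. Let $P$ send $t^ax^iy^j$ to $t^a$, and let $P'$ send it to $(-i,a+j)$ in the lexicographically ordered group $\R^2$. All topologically nilpotent terms have $P'$-value less than $1$. However, $m_k=t^{-k/2}xy^k$ is a ladder, because $(t^{-1/2}xy)\,m_k=x\,m_{k+1}$. So $P'$ does not extend.\exEnd
\end{example}

\subsection{Uniqueness of extensions}

For $X\subseteq M$ we write $nX$ for the $n$-fold Minkowski sum, with $0X=\{0\}$. The name of the next condition refers to the reductions of ideals of Northcott and Rees \cite{NR54}.

\begin{defi}\label{def:reductions}
A \emph{reduction} of $X\subseteq M$ is a subset $V\subseteq X$ for which there are $n\geq0$ and $H\subseteq M$ with
$$nX\subseteq H\qquad\text{and}\qquad X+H\subseteq V+H.$$
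We say that $M$ \emph{has finite reductions} if every countable subset of $M$ has a finite reduction. We say that $M$ is \emph{periodic} if each of its elements generates a finite submonoid.
\end{defi}

If $M/M^\times$ is finitely generated, then $M$ has finite reductions: by Dickson's lemma we may take $n=0$ and $H=M$. The monoid $\Q_{\geq0}$ does not. For $X=\{1,\frac12,\frac13,\ldots\}$ and finite $V\subseteq X$, we have $\inf(X+H)<\inf(V+H)$ for every nonempty $H$.

\begin{theorem}\label{thm:unique}
The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\iota^*:\Spec A\to\Spec S[M]$ is injective.
\item Every $f\in A$ has a finite partial sum $q$ such that $|f|_Q=|q|_Q$ for all $Q\in\Spec A$.
\item One of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ has no null sequence;
\item $S$ is microbial and $M$ has finite reductions;
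\item $M$ is periodic and has finite reductions.
\end{enumerate}
\end{enumerate}
In this case $\iota^*$ is a homeomorphism onto its image, and $S[M]/\iota^*Q\to A/Q$ is an isomorphism for all $Q$.
\end{theorem}

We record the main special case first.

\begin{coro}\label{coro:main}
Let $S$ be microbial and let $M$ be finitely generated. Then $\iota^*$ is a homeomorphism onto the set of primes at which all topologically nilpotent terms have value at most $1$. It induces isomorphisms on quotients, and $Q\in\Cont A$ if and only if $\iota^*Q\in\Cont_SS[M]$.
\end{coro}
\begin{proof}
Combine Theorem~\ref{thm:unique} with Corollary~\ref{coro:image}(2). The last claim holds because $\kappa(Q)=\kappa(\iota^*Q)$ and, by Theorem~\ref{thm:cont}, $\Cont A=\Cont_SA$.
\end{proof}

\begin{example}
Let $S^\times=\bigoplus_{k\in\N}\Z$, ordered by the sign of the last nonzero coordinate. Then $S$ has a null sequence and is not microbial. So $\iota^*$ is surjective but not injective, even for $M=\N$.\exEnd
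\end{example}

The rest of this section proves Theorem~\ref{thm:unique}. Both directions rest on passing between inclusions of supports and inequalities of series, which is done in the next two lemmas.

\begin{lemma}\label{lem:lift}
Suppose that $S$ is microbial. Let $p$ be a nonzero polynomial, let $g\in A$, and let $H\subseteq M$. Assume that $\supp g+H\subseteq\supp p+H$ and that $|g|_P\leq|\pi m|_P$ for every term $m$ of $p$. Then for each $h_0\in A$ supported in $H$ there is $h\in A$ with $h\geq h_0$ and $gh\leq ph$.
\end{lemma}
\begin{proof}
Suppose that $h_j\in A$ has been constructed and is supported in $H$. Write each term $\mu$ of $gh_j$ as a term of $p$ times a term $\mu'$ with exponent in $H$. Since $p$ has finitely many terms, the $\mu'$ form a null family. Let $h_{j+1}$ be its sum. Then
$$gh_j\leq ph_{j+1}\qquad\text{and}\qquad|h_{j+1}|_P\leq|\pi h_j|_P.$$
So $h=\sum_jh_j$ lies in $A$ and has the required properties.
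\end{proof}

\begin{lemma}\label{lem:descend}
Let $f\in A$, let $p$ be a polynomial with $\supp p\subseteq\supp f$, and let $s\in S^\times$ with $s<1$. If $f\preceq p+sf$, then $\supp p$ is a reduction of $\supp f$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:certificate} there are $n$ and $h\geq f^n$ with $fh\leq ph+sfh$. At each $u\in\supp(fh)$, the coefficient of $sfh$ is strictly smaller than that of $fh$. So $u\in\supp(ph)$, and we may take $H=\supp h$.
\end{proof}

\begin{prop}\label{prop:sufficient}
In Theorem~\ref{thm:unique}, \textup{(iii)} implies \textup{(ii)}.
\end{prop}
\begin{proof}
An infinite series in $A$ yields a null sequence of $\kappa(P)$, and hence one of $S$. So in case (a) we have $A=S[M]$. From now on assume that $S$ has a null sequence. Then every element of $A$ has countable support.

Let $f\neq0$ and $X=\supp f$. Choose a finite reduction $V$ of $X$, together with $n$ and $H$. Since $X+H$ is nonempty, so is $V$. Put $p=\sum_{v\in V}f_v\chi^v$. We split $f=q+g$, where $q$ is a finite partial sum containing the terms of $p$, and $g$ is the sum of the remaining terms. It suffices to show that $g\preceq p$ when $q$ is large enough.

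In case (b), take $q$ so large that $|g|_P\leq|\pi m|_P$ for all terms $m$ of $p$. Lemma~\ref{lem:lift}, applied with $h_0=g^n$, gives $h\geq g^n$ with $gh\leq ph$. So $g\preceq p$.

In case (c), every monomial $\chi^u$ has value $0$ or $1$ at every prime, and value $1$ at $P$. We claim that $e\preceq1$ whenever all coefficients of $e\in A$ are at most $1$. For each term $m_i$ of $e$, periodicity gives $n_i$ such that $m_i^{n_i+1}\leq m_i^j$ for some $0\leq j\leq n_i$. Consider the finite products $\prod_im_i^{j_i}$ with $0\leq j_i\leq n_i$. Such a product of $P$-value at least $\eps$ involves only the finitely many $m_i$ of $P$-value at least $\eps$. So these products form a null family. Their sum $h$ satisfies $h\geq1$ and $eh\leq h$, which proves the claim.

Let $s$ be the smallest of the coefficients $f_v$ with $v\in V$. Take $q$ so large that all coefficients of $g$ are at most $s$. By the claim, $g\preceq s$. Let $Q$ be a prime. If $|\chi^v|_Q=1$ for some $v\in V$, then $|g|_Q\leq|s|_Q\leq|p|_Q$. Suppose instead that $|\chi^v|_Q=0$ for all $v\in V$. Since $(n+1)X\subseteq X+H\subseteq V+M$, we can write $g^{n+1}=\sum_{v\in V}\chi^vg_v$ with $g_v\in A$. Hence $|g|_Q=0$.
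\end{proof}

\begin{lemma}\label{lem:necessary}
Suppose that $S$ has a null sequence and that $\iota^*$ is injective.
\begin{enumerate}
\item Either $S$ is microbial or $M$ is periodic.
\item If $Q\in\Spec A$ has $|s|_Q=1$ for all $s\in S^\times$, then $|f|_Q$ depends only on $\supp f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $S$ has a null sequence, every countable subset of $M$ is the support of an element of $A$.

(1) Suppose that $S$ is not microbial and that the multiples of $x\in M$ are distinct. The set $F=\{u:u+v\in\N x\text{ for some }v\in M\}$ is a face. If $kx+u=u$ with $u\in F$, then $(k+j)x=jx$ for some $j$, so $k=0$. Thus $x$ has infinite order in the groupification $F^{\gp}$, and there is a homomorphism $\ell:F\to\Q$ with $\ell(x)=1$. Let $P'$ be the prime that sends $s\chi^u$ to $t^{\ell(u)}$ if $u\in F$ and to $0$ otherwise. By Corollary~\ref{coro:image}(1), $P'$ extends to a prime $Q$ on $A$.

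Choose $f\in A$ with support $\N x$. Then $|f|_Q\geq|\chi^x|_Q^k$ for all $k$. So the convex subgroup $C$ generated by $|\chi^x|_Q$ contains all nonzero values of polynomials but does not contain $|f|_Q$. Let $Q'$ be the prime of the map $A\to\B$ that records whether the support meets $F$. Then $Q/C$ and $Q'$ have the same restriction to $S[M]$. But $(f,1)$ lies in $Q'$ and not in $Q/C$, which contradicts injectivity.

(2) Let $P'=\iota^*Q$, and let $F$ be its face. It is enough to show that $P'|_{S[F]}$ is the pullback of a prime along $\supp:S[F]\to\Pow(F)$. Indeed, the pullback of that prime along $f\mapsto F\cap\supp f$ is then a prime on $A$ extending $P'$, so it equals $Q$.

If $M$ is periodic, all terms of $S[F]$ have $P'$-value $1$. We may then use the map $\Pow(F)\to\B$ that records whether a set is nonempty. Otherwise $S$ is microbial, and we verify the hypothesis of Lemma~\ref{lem:lyingOver}. Let $a,b\in S[F]$ with $a\neq0$ and $\supp a\preceq\supp b$ in $\Pow(F)$. By Lemma~\ref{lem:certificate} there is a nonempty $H\subseteq F$ with $\supp a+H\subseteq\supp b+H$. In particular $b\neq0$. Pick $u\in H$. For sufficiently small $s\in S^\times$, Lemma~\ref{lem:lift} gives $h\geq\chi^u$ with $sah\leq bh$. As $|h|_Q\neq0$ and $|s|_Q=1$, we get $|a|_{P'}\leq|b|_{P'}$.
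\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Assume (ii). If $p$ and $q$ are the partial sums attached to $f$ and $g$, then $(f,g)\in Q$ exactly when $(p,q)\in\iota^*Q$, and $U(f,g)=U(p,q)$. This gives (i) and the final assertions. By Proposition~\ref{prop:sufficient}, it remains to show that (i) implies (iii).

So assume that $\iota^*$ is injective and that $(s_k)$ is a null sequence. By Lemma~\ref{lem:necessary}(1), we need only find a finite reduction of each countably infinite set $X\subseteq M$. Choose $f\in A$ with support $X$, list its terms as $m_1,m_2,\ldots$, and put $f'=\sum_ks_km_k$.

We claim that $sf\preceq f'$ for some $s\in S^\times$. Suppose not. The condition $|f'|_Q<|sf|_Q$ gets stronger as $s$ decreases, so by Lemma~\ref{lem:compact} a single prime $Q$ satisfies it for all $s$. Let $C$ be the convex hull of the image of $S^\times$ in $\kappa(Q)^\times$. Then $|f'|_{Q/C}<|f|_{Q/C}$. Since $f$ and $f'$ have the same support, this contradicts Lemma~\ref{lem:necessary}(2).

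Now pick $s'\in S^\times$ with $s'<s$, and pick $n$ such that $s_k\leq s'$ for $k>n$. With $p=\sum_{k\leq n}s_km_k$ we have $f'\leq p+s'f$. Hence $f\preceq s^{-1}p+(s'/s)f$. By Lemma~\ref{lem:descend}, $\supp p$ is a finite reduction of $X$.
\end{proof}

\section{The dimension of $\Cnvg(P)$}\label{sect:dim}

The \emph{Krull dimension} $\dim R$ and the \emph{topological dimension} $\dimtop R$ are the suprema of the lengths of chains in $\Spec R$ and in $\Cont R$, respectively. In this section we assume that $d=\dim S$ is finite. Then $S^\times$ has exactly $d$ proper convex subgroups, so $S$ is microbial.

By H\"older's theorem there is a unique order-preserving homomorphism $\kappa(P)^\times\to\R$ sending $|\pi|_P$ to $-1$. For a term $m$, let $\nu(m)$ be the image of $|m|_P$. Thus $m$ is topologically nilpotent exactly when $\nu(m)<0$. Put $\omega(u)=\nu(\chi^u)$, and let $\Gamma\subseteq\R$ be the $\Q$-span of $\nu(S^\times)$.

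For a face $F$, let $W_F=F^{\gp}\otimes\Q$, and let $L_F\subseteq W_F$ be the largest subspace contained in the cone generated by $F$. We extend $\omega$ linearly to $W_F$ and set
$$r_F=\dim_\Q\big((\omega(L_F)+\Gamma)/\Gamma\big).$$
A \emph{weight} is a $\Q$-linear map $w:W_F\to\R$, for some face $F$, such that $w\leq\omega$ on $F$. Let
$$\delta=\sup\{\dim_\Q w^{-1}(\Gamma)\ :\ w\text{ is a weight}\}\in\N\cup\{\infty\}.$$

\begin{theorem}\label{thm:dim}
\leavevmode
\begin{enumerate}
\item For every monoid $M$ we have $\dimtop A=d+\delta-1$.
\item If $M$ is finitely generated, then $\delta=\max_F(\dim W_F-r_F)$ and $\dim A=d+\delta$.
\item If $M$ does not have finite reductions, then $\dim A=\infty$.
\end{enumerate}
\end{theorem}

\begin{coro}\label{coro:dimToric}
Let $M$ be finitely generated and cancellative, and let $r$ be the rank of the image of $\omega(M^\times)$ in $\R/\Gamma$. Then
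$$\dim A=\dimtop A+1=d+\rk M^{\gp}-r.$$
\end{coro}
\begin{proof}
Cancellativity gives $W_F\subseteq W_M$ and $L_F=M^\times\otimes\Q$ for every face $F$. So $r_F=r$, and the maximum is attained at $F=M$.
\end{proof}

If $S\subseteq\T$, then $d=1$, and after rescaling $\nu$ we have $\nu=\log$ on $S^\times$. If moreover $M=\sigma^\vee\cap\Lambda$ is toric, then $\omega$ is the point attached to $P$ in \cite{FM22}, and $M^\times=\sigma^\perp\cap\Lambda$. This gives Theorem~\ref{thm:introDim}.

\begin{example}
Let $S=\Q_{\max}$ and $M=\N^a\times\Z^b$. Let $P$ be evaluation at a point of $\R^{a+b}$ whose coordinates, together with $1$, are linearly independent over $\Q$. The bounds \eqref{eq:FMbounds} read $0\leq\dimtop A\leq a+b$. By Corollary~\ref{coro:dimToric}, the true value is $a$.\exEnd
\end{example}

\begin{example}
For $S=\T$ and $M=\Q_{\geq0}$ we get $\dimtop A=1$ and $\dim A=\infty$.\exEnd
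\end{example}

For a totally ordered abelian group $G$, let $\ark G\in\N\cup\{\infty\}$ be the number of its archimedean classes of nontrivial elements. It does not increase on passing to subgroups or to ordered quotients, and $\ark G=\ark(G\otimes\Q)$. For ordered $\Q$-vector spaces $G'\subseteq G$ we have
\begin{equation}\label{eq:ar}
\ark G\leq\ark G'+\dim G/G',
\end{equation}
because elements of distinct classes that do not meet $G'$ are linearly independent modulo $G'$. The following lemma is essentially contained in \cite{JM18b}.

\begin{lemma}\label{lem:dimRank}
We have $\dim A=\sup_{Q\in\Spec A}\ark\kappa(Q)^\times$ and $\dimtop A=\sup_{Q\in\Cont A}\ark\kappa(Q)^\times-1$.
\end{lemma}
\begin{proof}
The primes $Q/C$ form a chain, and those with $C$ proper are continuous if $Q$ is. This gives both lower bounds. Continuous primes have $\ark\kappa(Q)^\times\geq1$. So for the upper bounds it suffices to show that $\ark\kappa(Q')^\times<\ark\kappa(Q)^\times$ whenever $Q\subsetneq Q'$ and the right side is finite.

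Let $G$ be the group of ratios $|a|_Q/|b|_Q$ with $|ab|_{Q'}\neq0$. It maps onto $\kappa(Q')^\times$, preserving the order. If this map has a kernel, then $\ark\kappa(Q')^\times<\ark G$. If it has none, then $Q\neq Q'$ forces some $z$ to have $|z|_{Q'}=0$ and $|z|_Q\neq0$. For $a,b$ as above we have $|zb|_{Q'}<|a|_{Q'}$, and so $|z|_Q<|a|_Q/|b|_Q$. Hence $|z|_Q$ lies below all of $G$, and $\ark G<\ark\kappa(Q)^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $E_0=S^\times\otimes\Q$, written additively, and let $K_0$ be the kernel of $\nu:E_0\to\R$. Then $\ark K_0=d-1$. For a face $F$ put $E=E_0\oplus W_F$. A prime $P'$ with face $F$ gives a linear surjection $\psi:E\to\kappa(P')^\times\otimes\Q$ that preserves the order on $E_0$. For a weight $w$ on $W_F$, let $\nu_w:E\to\R$ be $\nu$ on $E_0$ and $w$ on $W_F$. Its kernel $K_w$ satisfies $K_w/K_0\cong w^{-1}(\Gamma)$.

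\smallskip
(1) Let $w$ be a weight on $W_F$. Choose an ordered basis of a complement of $K_0$ in $K_w$, and order $K_w$ lexicographically, with $K_0$ as the last factor. Declare $x\in E$ positive if $\nu_w(x)>0$ or if $x$ is a positive element of $K_w$. This total order extends that of $E_0$, and $\ark E=d+\dim w^{-1}(\Gamma)$. Send the terms of $S[F]$ to their classes in $E$ and all other terms to $0$. This defines a prime $P'\in\Cont_SS[M]$ with $\kappa(P')^\times\otimes\Q=E$. If $m$ is a term of $S[F]$ with $|m|_P\leq1$, then $\nu_w(m)\leq\nu(m)\leq0<\nu_w(\pi^{-1})$. So $P'$ has property $(*)$. By Theorem~\ref{thm:cont} and Lemma~\ref{lem:dimRank}, $\dimtop A\geq d+\delta-1$.

Conversely, let $Q\in\Cont A$, and let $P'=\iota^*Q$ have face $F$. Let $\nu':\kappa(P')^\times\to\R$ be the order-preserving homomorphism sending $|\pi|_{P'}$ to $-1$. It agrees with $\nu$ on $S^\times$. Put $w(u)=\nu'(|\chi^u|_{P'})$ for $u\in F$. If $j\in\Z$ and $k\geq1$ satisfy $k\omega(u)<j$, then $\pi^j\chi^{ku}$ is topologically nilpotent, so $kw(u)\leq j$ by Lemma~\ref{lem:star}. Hence $w$ is a weight. The kernel of $\nu'$ on $\kappa(P')^\times\otimes\Q$ is $\psi(K_w)$. Since $\kappa(Q)=\kappa(P')$, \eqref{eq:ar} gives
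$$\ark\kappa(Q)^\times=1+\ark\psi(K_w)\leq1+\ark K_0+\dim K_w/K_0\leq d+\delta.$$

\smallskip
(2) A weight on $W_F$ agrees with $\omega$ on $L_F$, so $\dim w^{-1}(\Gamma)\leq\dim W_F-r_F$. We show that equality is attained. Since $F$ is finitely generated, the forms in $\Hom(W_F/L_F,\R)$ that are positive on its generators outside $L_F$ make up a nonempty open set. As $\Gamma$ is dense in $\R$, we can choose such a form $\ell$ so that $w=\omega-\ell$ maps a basis of a complement of $L_F$ into $\Gamma$. This $w$ is a weight, and its image in $\R/\Gamma$ has dimension $r_F$. The formula for $\delta$ follows.

By (1) and Lemma~\ref{lem:dimRank}, $\dim A\geq d+\delta$. Now let $Q$ be any prime on $A$, and let $P'=\iota^*Q$ have face $F$. By Theorem~\ref{thm:unique}, $\kappa(Q)=\kappa(P')$. Put $E_1=E_0\oplus L_F$ and $K_1=E_1\cap\ker\nu_\omega$, so that $\dim K_1/K_0=\dim L_F-r_F$.

Every element of $E_1$ has a positive multiple that is the class of a term of $S[F]$. By Lemma~\ref{lem:star}, if $x\in E_1$ and $\nu_\omega(x)<0$, then $\psi(x)\leq0$. So if $x,y\in E_1$ both have positive $\nu_\omega$, then $0\leq\psi(x)\leq k\psi(y)$ for large $k$. It follows that $\psi(E_1\setminus K_1)$ meets at most one archimedean class. Using \eqref{eq:ar} twice, we get
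\begin{align*}
\ark\kappa(Q)^\times&\leq\dim W_F/L_F+1+\ark\psi(K_1)\\
&\leq\dim W_F/L_F+1+(d-1)+(\dim L_F-r_F)\ \leq\ d+\delta.
\end{align*}

\smallskip
(3) Let $X=\{u_1,u_2,\ldots\}$ be a countable set with no finite reduction, listed without repetition. Choose terms $m_k$ with exponent $u_k$ and $|m_k|_P\leq|\pi|_P^{2^k}$. Put $f=\sum_km_k$ and $p_k=\pi^{-k}(m_1+\cdots+m_k)$. By Lemma~\ref{lem:descend}, $f\not\preceq p_k+\pi f$ for every $k$. The $p_k$ increase with $k$, so Lemma~\ref{lem:compact} gives a prime $Q$ with $|p_k+\pi f|_Q<|f|_Q$ for all $k$. Thus
\begin{equation}\label{eq:negligible}
|\pi|_Q<1\qquad\text{and}\qquad|\pi^{-i}m_k|_Q<|f|_Q\quad\text{for all }i\text{ and }k.
\end{equation}

For $j\geq1$ the series $f_j=\sum_k\pi^{-k^j}m_k$ lies in $A$ and satisfies $f_j\geq\pi^{-1}f$. So $\rho_j=|f_j|_Q/|f|_Q>1$. Fix $n\geq1$, and let $g$ be the sum of the terms of $f_j$ with $k\geq n$. By \eqref{eq:negligible}, $|g|_Q=|f_j|_Q$. If $n\leq k_1\leq\cdots\leq k_n$, then $k_1^j+\cdots+k_n^j\leq k_n^{j+1}$. Comparing terms, we obtain $g^n\leq f^{n-1}f_{j+1}$, and therefore $\rho_j^n\leq\rho_{j+1}$. As $n$ was arbitrary, the $\rho_j$ lie in distinct archimedean classes. By Lemma~\ref{lem:dimRank}, $\dim A=\infty$.
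\end{proof}

\begin{remark}
Suppose that $M$ has finite reductions but is not finitely generated. Theorems~\ref{thm:image} and \ref{thm:unique} and Lemma~\ref{lem:dimRank} show that $\dim A$ is the supremum of $\ark\kappa(P')^\times$ over the primes $P'$ on $S[M]$ with no ladder. We do not have a closed formula for this number.
\end{remark}

\appendix
\section{Completely integrally closed monoids}\label{app:monoids}

Let $M$ be cancellative. It is \emph{completely integrally closed} if an element $z\in M^{\gp}$ lies in $M$ whenever $v+\N z\subseteq M$ for some $v\in M$. For $X\subseteq M^{\gp}$ put $(M:X)=\{z\in M^{\gp}:z+X\subseteq M\}$. An ideal $I$ of $M$ is \emph{divisorial} if $I=(M:(M:I))$. We use the following part of the structure theorem for Krull monoids \cite[Theorem~2.4.8]{GHK06}. If $M$ is completely integrally closed and satisfies the ascending chain condition on divisorial ideals, then $M/M^\times\cong\N^{(D)}\cap L$ for some set $D$ and some subgroup $L$ of the free abelian group $\Z^{(D)}$.

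\begin{prop}\label{prop:cic}
A completely integrally closed monoid $M$ has finite reductions if and only if $M/M^\times$ is finitely generated.
\end{prop}
\begin{proof}
We noted one direction after Definition~\ref{def:reductions}. So suppose that $M$ has finite reductions. Let $V$ be a reduction of a nonempty set $X$, with $H$ as in the definition. Replacing $H$ by $H+M$, we may assume that $H$ is an ideal. If $z\in(M:V)$ and $u\in X$, then $z+u+H\subseteq z+V+H\subseteq H$. Thus $H+\N(z+u)\subseteq M$, and so $z+u\in M$. This shows that $(M:X)=(M:V)$. Hence every divisorial ideal containing $V$ contains $X$.

If $I_1\subsetneq I_2\subsetneq\cdots$ were divisorial ideals, then a set consisting of one element from each $I_{k+1}\setminus I_k$ would have no finite reduction. So the structure theorem applies. Having finite reductions passes to quotients, so we may assume that $M=\N^{(D)}\cap L$.

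Consider the minimal members among the supports in $D$ of the nonzero elements of $M$. Let $X\subseteq M$ be a countable set whose elements have distinct minimal supports, and let $V$ be a finite reduction of it. For $u\in X$ we have $(n+1)u\in V+M$, so the support of $u$ contains that of an element of $V$. Hence $X=V$, and there are only finitely many minimal supports. Choose $e_1,\ldots,e_k\in M$ representing them.

From a nonzero $u\in M$ we can subtract a positive rational multiple of some $e_i$ so that the result is nonnegative and has smaller support. After clearing denominators, the result lies in $M$. By induction, $u$ is a nonnegative rational combination of the $e_i$. So $M=\N^{D_0}\cap L$ for a finite set $D_0$, and $M$ is finitely generated by Gordan's lemma.
\end{proof}

\begin{coro}\label{coro:cones}
Let $S$ be microbial, let $\Lambda$ be a lattice, and let $\sigma\subseteq\Hom(\Lambda,\R)$ be a closed convex cone containing no line. For $M=\sigma^\vee\cap\Lambda$, the map $\iota^*$ is injective if and only if $\sigma$ is rational polyhedral.
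\end{coro}
\begin{proof}
Since $\sigma^\vee$ is closed, $M$ is completely integrally closed. The group $M^\times$ is finitely generated. By Theorem~\ref{thm:unique} and Proposition~\ref{prop:cic}, $\iota^*$ is injective exactly when $M$ is finitely generated. The cone $\sigma^\vee$ is full-dimensional, so it is the closure of the cone generated by $M$. Together with Gordan's lemma, this shows that $M$ is finitely generated exactly when $\sigma^\vee$, and hence $\sigma$, is rational polyhedral.
\end{proof}

\end{document}
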